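# A short proof of Premet's presentation of the minimal finite W-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Premet's presentation of the finite W-algebra attached to a long root vector. The proof includes the value of the constant in the quadratic relation and its interpretation through the Joseph ideal. We impose the constraint $f=1$ first. This gives an algebra in which the commutators take a few lines to compute, and Premet's relation follows by applying the supertrace of a Weyl subalgebra. The method also gives one formula for the constant in all types.

## 1. Introduction

### Notation

Let $\mathfrak g$ be a simple Lie algebra over an algebraically closed field $\Bbbk$ of characteristic $0$, with adjoint group $G$, and let $U=U(\mathfrak g)$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e$ a long root vector. Normalise the invariant form by $(e,f)=1$, so that $(h,h)=2$, and let $C\in U$ be its Casimir element. The eigenspaces $\mathfrak g(i)$ of $\operatorname{ad}h$ give
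$$\mathfrak g=\Bbbk f\oplus V\oplus\mathfrak g(0)\oplus\mathfrak g(1)\oplus\Bbbk e,\qquad V=\mathfrak g(-1),\qquad \mathfrak g(0)=\Bbbk h\oplus\mathfrak l,$$
where $\mathfrak l$ is the centraliser of the triple. The orthogonal projection $\mathfrak g(0)\to\mathfrak l$ is $y\mapsto y^\sharp=y-\frac12(y,h)h$. Fix an orthonormal basis $(x_j)$ of $\mathfrak l$.

Throughout, $a,b,c,d\in V$ and $u,v\in\mathfrak g(1)$. Define $\mathfrak l$-invariant symplectic forms by
$$[a,b]=\langle a,b\rangle f,\qquad [u,v]=\omega(u,v)e .$$
Thus $\langle a,b\rangle=(e,[a,b])$ and $\omega(u,v)=(f,[u,v])$. Choose a basis $z_1,\dots,z_{2s}$ of $V$ such that $\langle z_i^*,z_j\rangle=\delta_{ij}$, where $z_i^*=z_{i+s}$ and $z_{i+s}^*=-z_i$ for $i\le s$. The tensor $\sum_{i=1}^{2s} z_i^*\otimes z_i$ is skew and $\mathfrak l$-invariant.

The minimal finite W-algebra is
$$H=\operatorname{End}_{\mathfrak g}(Q)^{\mathrm{op}},\qquad Q=U\Big/\Big(U(f-1)+\sum_{i>s}Uz_i\Big).$$

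Outside type A, the *Joseph ideal* $\mathcal J_0$ is the unique completely prime primitive ideal of $U$ whose associated variety is the closure of the minimal nilpotent orbit $\mathcal O_{\min}$ [J, GS].

### The theorem

Define $K\in\operatorname{End}\mathfrak l$ by $(Kx,y)=\operatorname{tr}_V(\operatorname{ad}x\operatorname{ad}y)$.

**Theorem.** *There is a linear map $\Theta:\mathfrak l\oplus\mathfrak g(1)\to H$ with the following properties.*

**(A)** *The algebra $H$ is generated by $C$ and the image of $\Theta$, with the following defining relations, where $x,y\in\mathfrak l$ and $\Theta_{\rm Cas}=\sum_j\Theta_{x_j}^2$:*

(i) $[\Theta_x,\Theta_y]=\Theta_{[x,y]}$;

(ii) $[\Theta_x,\Theta_u]=\Theta_{[x,u]}$;

(iii) *$C$ is central;*

(iv) $\displaystyle[\Theta_u,\Theta_v]=\tfrac12(f,[u,v])\,(C-\Theta_{\rm Cas}-c_0)+\tfrac12\sum_{i=1}^{2s}\big(\Theta_{[u,z_i]^\sharp}\Theta_{[v,z_i^*]^\sharp}+\Theta_{[v,z_i^*]^\sharp}\Theta_{[u,z_i]^\sharp}\big)$.

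*In type $A_1$, we have $H=\Bbbk[C]$.*

**(B)** *In every other type,*
$$-c_0=\frac{(s+1)(2s+3)}8+\frac{\operatorname{tr}(K^2-K)}{24\,s}.\tag{1}$$
*The values are:*

| type | $A_n$ | $B_n$ | $C_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $-c_0$ | $\frac{n(n+1)}4$ | $\frac{(2n+1)(2n-3)}4$ | $\frac{n(2n+1)}8$ | $n(n-2)$ | $36$ | $84$ | $240$ | $\frac{39}2$ | $\frac{28}9$ |

**(C)** *Outside type A, $c_0$ is the eigenvalue of $C$ on $U/\mathcal J_0$.*

Apart from (1), this is Theorem 1.1 of Premet [P2], in its more detailed form, Theorem 6.1 there. Our generators coincide with his (see the end of §5). The separate Theorems 1.2 and 1.3 of [P2] are neither used nor reproved here.

### Previous proofs

Premet starts from the PBW theorem for finite W-algebras [P1], the Gan–Ginzburg realisation [GG], and an explicit cubic formula for $\Theta_u$. He expands $[\Theta_u,\Theta_v]$ over several pages and obtains (iv) with an unknown constant. To find the constant he establishes a correspondence of primitive ideals that controls Goldie ranks. He then uses Joseph's table of infinitesimal characters and, in type A, Mœglin's classification of completely prime primitive ideals.

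Zeng and Shu [ZS] extend the direct expansion to superalgebras, correcting formulas in [S]. Their computation is also long, and it expresses $c_0$ as a double sum of iterated brackets.

The relations can also be obtained from the operator product expansions of Kac and Wakimoto [KW], by computing the twisted Zhu algebra [KMP, §5] and applying the comparison theorem of De Sole and Kac [DK]. On this route one must still compare the central generator with $C$.

### What is new

The proof and the form (1) of the constant are new. The main observation is Lemma 1: if only the constraint $f=1$ is imposed, then $u\in\mathfrak g(1)$ needs a single correction term, and the corrected elements have a very short commutator. We define $\Theta_u$ as a supertrace of the corrected element. Its cubic part contributes only a scalar to (iv), so the long expansion disappears. That scalar is the squared norm of one tensor, which gives (B) in all types at once.

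We use no structure theory of W-algebras, no Skryabin equivalence, no Goldie ranks, no tables of infinitesimal characters and no vertex algebras. Besides the PBW theorem for $U$ and basic properties of Weyl algebras, we use the following textbook facts.

- **(F1)** Outside type A, the $\mathfrak l$-module $\mathfrak g(1)$ is irreducible. In type $A_n$, $n\ge2$, it is the sum of two non-isomorphic, mutually dual irreducible modules. Hence every $\mathfrak l$-invariant skew form on $\mathfrak g(1)$ is a multiple of $\omega$.
- **(F2)** The orbit $\mathcal O_{\min}$ has dimension $2s+2$. It lies in every nonzero closed $G$-stable cone, by Borel's fixed point theorem.
- **(F3)** The associated variety of an ideal $J\subset U$ has dimension $\operatorname{GKdim}U/J$.

To evaluate (1) we also use the standard list of the pairs $(s,\mathfrak l)$.

Several ingredients have a history. Splitting off a Weyl algebra by Taylor's formula goes back at least to Joseph; see [J] and [P2, §5 and Remark 6.4]. Liu [L] recently used it to show that $U[f^{-1}]$ is the tensor product of $H$ and a localised Weyl algebra, and his identification of $H$ is analogous to our Proposition 3(b). Lemma 2 is the standard supertrace and Moyal formula for a Weyl algebra [PU]; we include its proof. Computing brackets after a projection is familiar for classical W-algebras [S]. The quartic tensor of §6 occurs in the minimal realisations of Günaydin and Pavlyk [GP], who give a uniform Casimir value when $\mathfrak l$ is simple.

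## 2. Imposing $f=1$

Put
$$\widehat Q=U/U(f-1),\qquad D=\{q\in\widehat Q: fq=q\}.$$
An element $X\in U$ represents an element of $D$ exactly when $[f,X]\in U(f-1)$. Right multiplication by such an $X$ is well defined on $\widehat Q$ and depends only on the class of $X$. So $D$ is an algebra and $\widehat Q$ is a $(U,D)$-bimodule. In practice, we compute in $U$ and replace a rightmost factor $f$ by $1$.

The algebra $D$ contains $V$, $\mathfrak l$ and $C$. In it $[a,b]=\langle a,b\rangle$, so $V$ generates a Weyl algebra $A\subset D$.

Write $u'=[f,u]\in V$. Then $[e,u']=u$, and invariance of the form gives
$$(u,a)=\langle u',a\rangle,\qquad \langle u',v'\rangle=-\omega(u,v),\qquad [a,u]=[a,u]^\sharp+\tfrac12\langle a,u'\rangle h.\tag{2}$$
In particular, the elements $u_i=[e,z_i^*]$ form the basis of $\mathfrak g(1)$ dual to $(z_i)$, and $u_i'=z_i^*$. We also have
$$[u,v']-[v,u']=-\omega(u,v)h,\qquad \sum_i[u_i,z_i]=sh.\tag{3}$$
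The first identity is $\operatorname{ad}f$ applied to $[u,v]=\omega(u,v)e$. For the second, pair the left side with $y\in\mathfrak g(0)$. The result is $-\operatorname{tr}_V\operatorname{ad}y$, which is $0$ for $y\in\mathfrak l$ and $2s$ for $y=h$.

Now set
$$t=h-\tfrac12,\qquad \hat u=u-\tfrac12tu',\qquad \hat e=e+\tfrac14t(t-1).$$

**Lemma 1.** *The elements $\hat u$ and $\hat e$ lie in $D$, and in $D$ we have*
$$[a,\hat u]=[a,u]^\sharp-\tfrac14(au'+u'a),\tag{4}$$
$$[\hat u,\hat v]=\omega(u,v)\,\hat e+\tfrac12(\hat uv'-\hat vu'),\tag{5}$$
$$C=2\hat e+\sum_jx_j^2+2\sum_i\hat u_iz_i-\frac{4s+3}8.\tag{6}$$

*Proof.* In $U$ we have $ft=(t+2)f$, $at=(t+1)a$ and $ut=(t-1)u$. Hence $[f,\hat u]=-u'(f-1)$ and $[f,\hat e]=h(f-1)$, so $\hat u,\hat e\in D$.

By (2),
$$[a,\hat u]=[a,u]^\sharp+\tfrac12\langle a,u'\rangle(h-t)-\tfrac12au'.$$
This is (4), because $h-t=\frac12$ and $\langle a,u'\rangle=au'-u'a$.

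Write $\omega=\omega(u,v)$. By (2) and (3),
$$\begin{aligned}
[\hat u,\hat v]&=[u,v]+\tfrac12(uv'-vu')-\tfrac12t\big([u,v']-[v,u']\big)+\tfrac14t(t+1)[u',v']\\
&=\omega\big(e+\tfrac12th-\tfrac14t(t+1)\big)+\tfrac12(uv'-vu')\\
&=\omega\big(e+\tfrac14t^2\big)+\tfrac12(uv'-vu').
\end{aligned}$$
Substituting $uv'-vu'=\hat uv'-\hat vu'-\frac12\omega t$ gives (5).

Finally, $C=ef+fe+\frac12h^2+\sum x_j^2+\sum(u_iz_i+z_iu_i)$. By (3), its class in $\widehat Q$ is
$$C=2e+\tfrac12h^2-h+\sum_jx_j^2+2\sum_iu_iz_i-sh.\tag{7}$$
Here $2e+\frac12h^2-h=2\hat e-\frac38$. Since $\sum z_i^*z_i=s$, we also have $2\sum u_iz_i=2\sum\hat u_iz_i+st$. This gives (6). ∎

## 3. The supertrace

Let $W$ be the centraliser of $V$ in $D$. We show in §5 that $W=H$. Define operators on $D$ by
$$\partial_aX=aX-Xa,\qquad m_aX=\tfrac12(aX+Xa).$$
The $\partial_a$ are locally nilpotent, since $\operatorname{ad}a$ is locally nilpotent on $U$. The relations $[a,b]=\langle a,b\rangle$ give
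$$[\partial_a,\partial_b]=0,\qquad[m_a,m_b]=0,\qquad[\partial_a,m_b]=\langle a,b\rangle.\tag{8}$$

For $r$-linear maps $R,R':V\times\dots\times V\to W$, define the contraction
$$R\bullet R'=\sum_{i_1,\dots,i_r}R(z_{i_1}^*,\dots,z_{i_r}^*)\,R'(z_{i_1},\dots,z_{i_r}).$$
On scalar-valued forms this pairing is $\mathfrak l$-invariant, and $R'\bullet R=(-1)^rR\bullet R'$.

**Lemma 2.** *We have $D=W\oplus\sum_am_aD$. The resulting projection $\varepsilon:D\to W$ is a $W$-bimodule map and commutes with $\operatorname{ad}\mathfrak l$. For $X\in D$, define symmetric multilinear maps*
$$X^{(r)}(a_1,\dots,a_r)=\varepsilon(\partial_{a_1}\cdots\partial_{a_r}X).$$
*Then, for $X,Y\in D$,*
$$X=\sum_{r\ge0}\frac1{r!}\sum_{i_1,\dots,i_r}m_{z_{i_1}}\cdots m_{z_{i_r}}X^{(r)}(z_{i_1}^*,\dots,z_{i_r}^*),\tag{9}$$
$$\varepsilon(Xa)=\tfrac12\varepsilon([X,a]),\tag{10}$$
$$\varepsilon(XY)=\sum_{r\ge0}\frac1{2^r\,r!}\,X^{(r)}\bullet Y^{(r)}.\tag{11}$$

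*Proof.* Suppose that $[\partial,m]=1$ on a vector space and that $\partial$ is locally nilpotent. The operator $\pi=\sum_r(-m)^r\partial^r/r!$ satisfies $\partial\pi=0$ and $\sum_rm^r\pi\partial^r/r!=1$. So every vector is a polynomial in $m$ with coefficients in $\ker\partial$. The polynomial is unique, because $\partial$ acts as $d/dm$.

By (8) we can apply this successively to the pairs $(\partial_{z_i^*},m_{z_i})$. We obtain
$$D=\Bbbk[m_{z_1},\dots,m_{z_{2s}}]\otimes W,$$
with the $\partial_{z_i^*}$ acting as partial derivatives. Then $\varepsilon$ is the constant term and (9) is Taylor's formula. Both $W$ and $\sum m_aD$ are stable under $\operatorname{ad}\mathfrak l$ and under left and right multiplication by $W$, so $\varepsilon$ commutes with these operations.

Identity (10) says that $\varepsilon(m_aX)=0$. Finally,
$$(m_aX)Y=m_a(XY)+\tfrac12X\,\partial_aY,$$
so $\varepsilon((m_aX)Y)=\frac12\varepsilon(X\,\partial_aY)$. Expand $X$ by (9) and apply this identity $r$ times to the terms of degree $r$. This gives (11). ∎

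## 4. The relations

Define elements of $W$ by
$$\Theta_x=\varepsilon(x)\quad(x\in\mathfrak l),\qquad\Theta_u=\varepsilon(\hat u)\quad(u\in\mathfrak g(1)).$$
We first read off the other Taylor coefficients of $x$ and $\hat u$. Note that $\varepsilon(V)=0$, since $a=m_a1$.

For $x\in\mathfrak l$ we have $\partial_ax\in V$. So the only other coefficient of $x$ is the scalar-valued symmetric form
$$q_x(a,b):=x^{(2)}(a,b)=\langle a,[b,x]\rangle .$$
Since $\sum_i\langle z_i^*,a\rangle z_i=a$, for $x,y\in\mathfrak l$ we get
$$q_x\bullet q_y=\sum_i\langle[x,z_i^*],[y,z_i]\rangle=-\sum_i\langle z_i^*,[x,[y,z_i]]\rangle=-(Kx,y).\tag{12}$$

Identity (4) reads $\partial_a\hat u=[a,u]^\sharp-\frac12m_au'$. In particular $\partial_b\partial_a\hat u\in V$. Therefore
$$\hat u^{(1)}(a)=\Theta_{[a,u]^\sharp},\qquad\hat u^{(2)}=0,\qquad\hat u^{(3)}\text{ is scalar-valued},\qquad\hat u^{(r)}=0\ \ (r>3).\tag{13}$$
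Write $V^r$ for the span of the products of $r$ elements of $V$. Then (9) gives
$$\Theta_x\in x+V^2,\qquad\Theta_u\in u+\mathfrak g(0)V+V^3+V.\tag{14}$$

**Relations (i)–(iii).** By (14), $\operatorname{ad}\Theta_x$ and $\operatorname{ad}x$ agree on $W$. Since $\varepsilon$ commutes with $\operatorname{ad}x$, and $[x,\hat u]=\widehat{[x,u]}$, we obtain (i) and (ii). The element $C$ is central in $D$, so it lies in $W$ and (iii) holds.

**Relation (iv).** Assume $s>0$. We compute $\varepsilon([\hat u,\hat v])$ in two ways.

By (10) and (13), $\varepsilon(\hat ua)=\frac12\Theta_{[u,a]^\sharp}$. Since $h^\sharp=0$, the identities (3) show that $\varepsilon$ kills both $\hat uv'-\hat vu'$ and $\sum\hat u_iz_i$. By (11) and (12),
$$\varepsilon\Big(\sum_jx_j^2\Big)=\Theta_{\rm Cas}-\tfrac18\operatorname{tr}K.$$
So applying $\varepsilon$ to (5) and (6) gives
$$\varepsilon([\hat u,\hat v])=\omega(u,v)\,\varepsilon(\hat e)=\tfrac12\omega(u,v)\Big(C-\Theta_{\rm Cas}+\frac{4s+3+\operatorname{tr}K}8\Big).$$

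On the other hand, (11), (13) and the skewness of $\sum z_i^*\otimes z_i$ give
$$\varepsilon([\hat u,\hat v])=[\Theta_u,\Theta_v]-\tfrac12\sum_i\big(\Theta_{[u,z_i]^\sharp}\Theta_{[v,z_i^*]^\sharp}+\Theta_{[v,z_i^*]^\sharp}\Theta_{[u,z_i]^\sharp}\big)+\tfrac1{24}\,\hat u^{(3)}\bullet\hat v^{(3)}.$$
The scalar $\hat u^{(3)}\bullet\hat v^{(3)}$ is an $\mathfrak l$-invariant skew form in $u,v$. By (F1), it equals $\nu\,\omega(u,v)$ for some $\nu\in\Bbbk$. Comparing the two expressions proves (iv), with
$$c_0=\frac\nu{12}-\frac{4s+3+\operatorname{tr}K}8.\tag{15}$$

## 5. Completion of the proof of (A)

Fix a basis of $\mathfrak l$ and a basis of $\mathfrak g(1)$. Call the corresponding elements $\Theta_x,\Theta_u$, together with $C$, the *generators*, and order them. Let $S$ be the shift $p(h)\mapsto p(h+1)$ on $\Bbbk[h]$. Let
$$F=A\Big/\sum_{i>s}Az_i=\Bbbk[z_1,\dots,z_s].$$
For $i\le s$, the element $z_{i+s}$ acts on $F$ as $\partial/\partial z_i$.

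**Proposition 3.** (a) *The ordered monomials in the generators form a basis of $W$, and multiplication $\Bbbk[h]\otimes A\otimes W\to\widehat Q$ is bijective.*

(b) *We have $Q=\Bbbk[h]\otimes F\otimes W$, and right multiplication is an algebra isomorphism $W\to H$.*

*Proof.* (a) Filter $U$ by giving $\mathfrak g(i)$ degree $i+2$. The associated graded algebra is the symmetric algebra of $\mathfrak g$. Lift the generators to $U$ as in (14) and (7). The symbols of the lifts are $x$, $u$ and $2e$, each plus a polynomial in variables of smaller degree.

Thus the symbols of $h$, the $z_i$, the lifts and $f-1$ arise from a basis of $\mathfrak g$ by a triangular change of variables. The ordered monomials in these elements, in the order listed, therefore form a basis of $U$. Those containing $f-1$ form a basis of $U(f-1)$, so the others form a basis of $\widehat Q$. Hence
$$\widehat Q=\Bbbk[h]\otimes A\otimes W',$$
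where the subspace $W'\subseteq W$ has the ordered monomials in the generators as a basis.

In this decomposition $f$ acts as $S^2\otimes1\otimes1$. The only polynomials fixed by $S^2$ are the constants, so $D=A\otimes W'$. The centre of $A$ is $\Bbbk$, so $W=W'$.

(b) By (a), $Q=\widehat Q/\sum_{i>s}\widehat Qz_i=\Bbbk[h]\otimes F\otimes W$. Right multiplication gives a homomorphism $W\to H$. Evaluation at $1$ identifies $H$ with the common kernel on $Q$ of the operators
$$f-1=(S^2-1)\otimes1\otimes1,\qquad z_{i+s}=S\otimes\frac{\partial}{\partial z_i}\otimes1\quad(i\le s).\tag{16}$$
This kernel is $1\otimes1\otimes W$. ∎

Let $\widetilde H$ be the abstract algebra defined by (i)–(iv). Give $\Theta_x,\Theta_u,C$ degrees $2,3,4$. The relations express the commutator of any two generators through words of smaller degree than their product. So the ordered monomials span $\widetilde H$.

By §4 there is a homomorphism $\widetilde H\to W=H$. By Proposition 3, it sends these monomials to a basis, so it is an isomorphism. In type $A_1$ the only generator is $C$. This proves (A).

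*Remark.* Our generators are those of [P2, Lemmas 2.3 and 2.5], where $H$ is also realised as $W\subset\widehat Q$. Indeed, (9) gives $\Theta_x=x+\frac12\sum_iz_i[x,z_i^*]$, which is Premet's formula. His $\Theta_u$ has the shape (14). Two elements of $W$ of that shape are equal, because their difference lies in $\Bbbk[h]\otimes(V+V^3)\otimes W$, which meets $W$ in $0$.

## 6. The constant: proof of (B)

Define a 4-linear form on $V$ by $T(a,b,c,u')=\hat u^{(3)}(a,b,c)$. By (2), $\omega([e,z_i^*],[e,z_i])=-1$ for each $i$. The definition of $\nu$ therefore gives
$$T\bullet T=-2s\nu.$$

Again by (2), $([a,u],x)=-q_x(a,u')$ for $x\in\mathfrak l$, so $[a,u]^\sharp=-\sum_jq_{x_j}(a,u')x_j$. Applying $\partial_c\partial_b$ to (4) gives $T=-P-E$, where
$$P(a,b,c,d)=\sum_jq_{x_j}(a,d)\,q_{x_j}(b,c),$$
$$E(a,b,c,d)=\tfrac12\big(\langle b,a\rangle\langle c,d\rangle+\langle c,a\rangle\langle b,d\rangle\big).$$
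By (12), $P\bullet P=\sum_{j,k}(Kx_j,x_k)^2=\operatorname{tr}K^2$.

Since $\sum_i\langle z_i,a\rangle z_i^*=-a$, every 4-linear form $R$ that is symmetric in its middle two arguments satisfies
$$R\bullet E=\sum_{i,j}R(z_i^*,z_i,z_j,z_j^*).$$
Taking $R=P$, $E$ and $T$ gives
$$P\bullet E=-\operatorname{tr}K,\qquad E\bullet E=\tfrac12(4s^2+2s),\qquad T\bullet E=0.$$
The first equality uses (12). The last holds because $T$ is symmetric in its first two arguments. Since $T=-P-E$, we conclude that
$$\operatorname{tr}K=s(2s+1),\qquad T\bullet T=\operatorname{tr}(K^2-K).\tag{17}$$
Substituting in (15) proves (1).

It remains to find the eigenvalues of $K$. It commutes with $\operatorname{ad}\mathfrak l$, so it is scalar on each simple ideal of $\mathfrak l$ and on the centre, which has dimension at most one. Evaluating at $(h,h)$ shows that the Killing form of $\mathfrak g$ is $2(s+2)(\cdot,\cdot)$. As an $\mathfrak l$-module, $\mathfrak g\cong\mathfrak l\oplus V\oplus V\oplus\Bbbk^3$. Hence, with $\kappa_{\mathfrak l}$ the Killing form of $\mathfrak l$,
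$$2(s+2)(x,y)=\kappa_{\mathfrak l}(x,y)+2(Kx,y)\qquad(x,y\in\mathfrak l).$$
So $K=s+2$ on the centre of $\mathfrak l$, and $K=s+2-m$ on an ideal $\mathfrak{sl}_m$ whose roots are long in $\mathfrak g$. In each type at most one eigenvalue remains, and it is determined by $\operatorname{tr}K=s(2s+1)$.

| $\mathfrak g$ | $s$ | $\mathfrak l$ | $K$ on the summands | $\operatorname{tr}(K^2-K)$ | $-c_0$ |
|---|---|---|---|---|---|
| $A_n$, $n\ge2$ | $n-1$ | $\Bbbk\oplus\mathfrak{sl}_s$ | $s+2,\ 2$ | $3s(s+1)$ | $n(n+1)/4$ |
| $\mathfrak{so}_N$, $N\ge7$ | $N-4$ | $\mathfrak{sl}_2\oplus\mathfrak{so}_s$ | $s,\ 4$ | $9s(s-1)$ | $N(N-4)/4$ |
| $C_n$, $n\ge2$ | $n-1$ | $\mathfrak{sp}_{2s}$ | $1$ | $0$ | $n(2n+1)/8$ |
| $G_2$ | $2$ | $\mathfrak{sl}_2$ | $10/3$ | $70/3$ | $28/9$ |
| $F_4$ | $7$ | $\mathfrak{sp}_6$ | $5$ | $420$ | $39/2$ |
| $E_6$ | $10$ | $\mathfrak{sl}_6$ | $6$ | $1050$ | $36$ |
| $E_7$ | $16$ | $\mathfrak{so}_{12}$ | $8$ | $3696$ | $84$ |
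| $E_8$ | $28$ | $E_7$ | $12$ | $17556$ | $240$ |

Taking $N=2n+1$ and $N=2n$ gives types $B_n$ and $D_n$, and $B_2=C_2$. This proves (B).

## 7. The Joseph ideal: proof of (C)

By (A), there is a character $\eta:H\to\Bbbk$ with $\eta(\Theta_x)=\eta(\Theta_u)=0$ and $\eta(C)=c_0$. Put
$$M=Q\otimes_H\Bbbk_\eta=\Bbbk[h]\otimes F,\qquad J=\operatorname{Ann}_UM.$$
Then $C-c_0\in J$. We check that $J$ has the three properties that define $\mathcal J_0$.

*The ideal $J$ is primitive.* On the polynomial space $M$, the operators (16) lower the degree, and their common kernel is $\Bbbk\cdot1$. So a nonzero element of least degree in a submodule is a constant. Since $1$ generates $M$, the module $M$ is simple.

*The ideal $J$ is completely prime.* Let $B\subset\operatorname{End}M$ be the algebra generated by $h$, $S^{\pm1}$ and $A$. It is the skew Laurent ring $(\Bbbk[h]\otimes A)[S^{\pm1}]$, where $Sh=(h+1)S$ and $S$ commutes with $A$. Hence $B$ is a domain. Counting monomials in $h$, $S^{\pm1}$ and the $z_i$ gives $\operatorname{GKdim}B=2s+2$.

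Let $y\in\mathfrak g(i)$. By Proposition 3(a), its class in $\widehat Q$ is a finite sum $\sum_kp_k(h)\alpha_kw_k$ with $\alpha_k\in A$ and $w_k\in W$. For $\alpha\in A$ we have, in $\widehat Q$,
$$y\,p(h)\,\alpha=p(h-i)\,y\,\alpha=\sum_kp_k(h)\,p(h-i)\,\alpha_k\alpha\,w_k.$$
Thus $y$ acts on $M$ as $\sum_k\eta(w_k)\,p_k(h)S^{-i}\alpha_k\in B$. So $U/J$ embeds in $B$. It is therefore a domain, and $\operatorname{GKdim}U/J\le2s+2$.

*The associated variety of $J$ is $\overline{\mathcal O}_{\min}$.* This variety is nonzero, since $U/J$ maps onto the infinite-dimensional space $M$. Each of its irreducible components is then a nonzero closed $G$-stable cone, of dimension at most $2s+2$ by (F3). By (F2), each component equals $\overline{\mathcal O}_{\min}$.

Outside type A it follows that $J=\mathcal J_0$. Hence $C$ acts on $U/\mathcal J_0$ by $c_0$. This proves (C) and completes the proof of the theorem. ∎
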